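\documentclass[twoside]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{rk}{Remark}

\newcommand\h{h_{\text{\rm top}}}
\newcommand\hm{H_{\text{\rm mult}}}
\newcommand\e{\epsilon}
\newcommand\R{{\mathbb R}}
\newcommand\ZZ{{\mathcal Z}}
\newcommand\ls{\limsup_{n\to\infty}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Multiplicity via tangent cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kruglikov and Rypdal bounded the multiplicity entropy of a non-degenerate
piecewise affine map in $\R^d$ by the sum $\rho_1+\dots+\rho_{d-1}$ of its
angular expansion rates. We give a short proof, which uses only linear images
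of convex cones and shows that the last summand suffices. The resulting bound
is attained in every dimension. The estimates for the topological entropy are
proved as well.
\end{abstract}

\section*{Introduction}

Discontinuities can create entropy without any expansion: there are piecewise
affine contractions of positive entropy \cite{KR2}. The cause is that
exponentially many continuity domains of the iterates may meet at one point.
Buzzi \cite{B1} introduced the multiplicity entropy $\hm$ to measure this, and
he proved that it vanishes for piecewise isometries \cite{B2}. Kruglikov and
Rypdal \cite{KR1} treated all non-degenerate piecewise affine maps. Their main
theorem is the inequality $\hm\le\rho_1+\dots+\rho_{d-1}$, where the $\rho_i$
are expansion rates of the action on directions.

The proof in \cite{KR1} lifts the map to a tower of sphere bundles and extends
the lifts over the singular strata by iterated limits. On each floor it repeats
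an entropy estimate for the non-linear fiber maps, at the cost of one $\rho_i$.

Here we stay in $\R^d$. We rescale the linear parts so that they shorten no
vector, and count the small sets needed to cover the images of tangent cones.
The key observation is that a convex cone is mapped into itself by translation
along any of its vectors. Hence the count can be made far from the subspace that
the cones share, and there neighboring cones share a larger subspace. Enlarging
the subspace in this way costs nothing on the exponential scale. At the end one
cone is left, and the count is a determinant. This gives $\hm\le\rho_{d-1}$.

Induction on the number of shared directions goes back to Tsujii \cite{T} and
Buzzi \cite{B2}, and it also underlies \cite{KR1}. That angular expansion is
insensitive to rescaling is noted in \cite[\S3.1]{KR1}. The closest relative of
our determinant bound is Tsujii's estimate, for expanding maps, of a
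multiplicity weighted by inverse Jacobians. We have not checked whether the
sharper inequalities below can also be extracted from \cite{T}, and we claim no
priority for them. Our contribution is the argument of \S\ref{S22}. No result
of the cited papers is used in the proofs.

\section{Definitions and main results}

\subsection{Piecewise affine maps and topological entropy}

\begin{dfn}
A piecewise affine map $(X,\ZZ,f)$ consists of a non-empty compact set
$X\subset\R^d$, a finite family $\ZZ$ of disjoint open polytopes whose union is
a dense subset of $X$, and a map $f$ from this union to $X$ that is affine on
each polytope. It is non-degenerate if these affine maps are invertible.
\end{dfn}

The cells of level $n$ are the non-empty sets
$Z_0\cap f^{-1}Z_1\cap\dots\cap f^{-(n-1)}Z_{n-1}$ with $Z_i\in\ZZ$. They form
the family $\ZZ^n$, with union $U_n$. On $Z\in\ZZ^n$ the iterate $f^n$ agrees
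with an affine map $f_Z$ of $\R^d$, whose linear part we call $A_Z$ (a cell
always carries its level). We assume $U_n\ne\emptyset$ for all $n$. For
non-degenerate $f$ this is automatic, since $U_n$ is then dense in $X$.

Let $S(n,\e)$ be the least number of $\e$-balls of the metric
$d_n(x,y)=\max_{0\le k<n}|f^kx-f^ky|$ that cover $U_n$. The topological entropy is
$$
\h(f)=\lim_{\e\to0}\ls\frac1n\log S(n,\e).
$$

\subsection{Expansion rates and multiplicity}

\begin{dfn}
Put $\mult(\ZZ^n)=\max_a|\{Z\in\ZZ^n: a\in\bar Z\}|$ and
\begin{gather*}
\hm(f)=\ls\frac1n\log\mult(\ZZ^n),\\
\lambda^+(f)=\ls\frac1n\log\max_{Z\in\ZZ^n}\max_{0\le k\le d}\|\Lambda^kA_Z\|.
\end{gather*}
We write $\lambda_{\max}(f)$ and $-\lambda_{\min}(f)$ for the upper exponential
growth rates of $\max_{Z\in\ZZ^n}\|A_Z\|$ and $\max_{Z\in\ZZ^n}\|A_Z^{-1}\|$.
\end{dfn}

\begin{theorem}[{\cite{B1}, \cite[Theorem 1]{KR1}}]\label{th1}
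Every piecewise affine map satisfies $\h(f)\le\lambda^+(f)+\hm(f)$.
\end{theorem}

\subsection{Angular expansion}

An invertible linear map $A$ acts on the unit sphere by $A^{(s)}(v)=Av/|Av|$.

\begin{dfn}
For non-degenerate $f$ and $0\le i<d$, the angular expansion rates are
$$
\rho_i(f)=\ls\frac1n\log\max_{Z\in\ZZ^n}\max_{0\le k\le i}\,
\sup_{|v|=1}\|\Lambda^kd_vA_Z^{(s)}\|.
$$
\end{dfn}

The term $k=0$ shows that $\rho_i\ge0$, and $\rho_0=0$. So the following
statement contains \cite[Theorem 2]{KR1}.

\begin{theorem}\label{th2}
Every non-degenerate piecewise affine map satisfies
$$
\hm(f)\le\rho_{d-1}(f)\le\sum_{i=1}^{d-1}\rho_i(f).
$$
\end{theorem}

Together the two theorems give $\h\le\lambda^++\rho_{d-1}$. A different choice
of rescaling replaces the sum by a maximum.

\begin{theorem}\label{th3}
If $f$ is non-degenerate, then $\h(f)\le\max\{\lambda^+(f),\rho_{d-1}(f)\}$.
\end{theorem}

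\begin{cor}\label{cor1}
If $f$ is non-degenerate, then
$\hm(f)\le(d-1)\bigl(\lambda_{\max}(f)-\lambda_{\min}(f)\bigr)$.
\end{cor}

The corresponding constant in \cite{KR1} is $d(d-1)/2$.

\begin{cor}[\cite{KR1}]\label{cor2}
Let $f$ be non-degenerate. If all its linear parts are conformal, or if
$\lambda_{\max}(f)=\lambda_{\min}(f)$, then $\hm(f)=0$ and
$\h(f)\le\lambda^+(f)$. If the linear parts are conformal and non-expanding,
then $\h(f)=0$.
\end{cor}

\begin{rk}
For non-degenerate $f$ we may and do assume that the polytopes, and hence all
cells, are convex. Indeed, cut $\ZZ$ along the hyperplanes spanned by its facets.
Each cell is then replaced by finitely many convex cells whose union is dense in it.
This cannot lower the multiplicities. It preserves the linear parts of the
iterates, and it preserves $\h$ because $d_n$ is continuous on $U_n\times U_n$.
The proof of Theorem \ref{th1} does not use convexity.
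\end{rk}

\section{Proof of the theorems}

Let $N_r(Y)$ be the least number of sets of diameter at most $r$ that cover
$Y\subset\R^d$, and put $N=N_1$. These numbers are monotone, subadditive and
translation invariant. If $A$ is a linear map with singular values
$\sigma_1\ge\dots\ge\sigma_d$ and $\diam K\le r$, then $AK$ lies in a
rectangular box with sides $\sigma_ir$. Cutting it into boxes with sides at
most $r/\sqrt d$ gives, with $c=(1+\sqrt d)^d$,
\begin{equation}\label{box}
N_r(AK)\le c\prod_{i=1}^d\max\{1,\sigma_i\}=c\max_{0\le k\le d}\|\Lambda^kA\|.
\end{equation}

\subsection{Proof of Theorem \ref{th1}}

This is the argument of \cite{B1,KR1}, included for completeness. It is not
needed for Theorem \ref{th2}.

\begin{lem}\label{lem1}
Let $T,M\ge1$. Suppose that for all small $r$ and all $K\subset X$ with
$\diam K\le r$ we have $\sum_{Z\in\ZZ^T}N_r(f_Z(K\cap Z))\le M$. Then
$\h(f)\le\frac1T\log M$.
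\end{lem}

\begin{proof}
Put $U_0=X$ and $\ZZ^0=\{X\}$. By induction on $m$, the set $U_{mT}$ is a union
of at most $N_r(X)M^m$ sets $V$, each inside one cell of level $mT$, with
$\diam f^{iT}V\le r$ for $0\le i\le m$. For the inductive step, apply the
hypothesis to $K=f^{mT}V$ and pull the resulting cover back to $V$.

For $mT\le n<(m+1)T$, intersect these sets with the cells of level $n$. This
covers $U_n$ by at most $|\ZZ|^TN_r(X)M^m$ sets of $d_n$-diameter at most
$b^Tr$, where $b=\max_{Z\in\ZZ}\max\{1,\|A_Z\|\}$. Let $n\to\infty$ and then
$r\to0$.
\end{proof}

Fix $T$. The open sets $X\setminus\bigcup\{\bar Z:Z\in\ZZ^T,\ a\notin\bar Z\}$,
$a\in X$, cover $X$. By the Lebesgue number lemma, for small $r$:
\begin{equation}\label{leb}
\parbox{0.8\textwidth}{the cells of level $T$ that meet a set $K\subset X$ of
diameter at most $r$ have a common point $a$ in their closures.}
\end{equation}
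By (\ref{box}) and (\ref{leb}), Lemma \ref{lem1} applies with
$M=c\mult(\ZZ^T)\max_{Z\in\ZZ^T}\max_k\|\Lambda^kA_Z\|$. Letting $T\to\infty$
proves the theorem. \qed

\subsection{Proof of Theorem \ref{th2}}\label{S22}

For each $Z\in\ZZ$ choose a positive multiple $L_Z$ of $A_Z$ such that
$|L_Zv|\ge|v|$ for all $v$. For $Z\in\ZZ^n$, let $L_Z$ be the product of these
maps along the itinerary of $Z$. It is again a positive multiple of $A_Z$ that
shortens no vector.

The tangent cone of a cell $Z$ at $a\in\bar Z$ is
$$
C_a(Z)=\{t(x-a):t\ge0,\ x\in\bar Z\}.
$$
For $a\notin\bar Z$ we put $C_a(Z)=\emptyset$. Since $\bar Z$ is a convex
polytope, it has only finitely many tangent cones. They are closed and convex,
they have interior points, and $C_a(Z)=\R^d$ only if $a\in Z$.

For a point $a$, a linear subspace $E$ and a bounded set $K\subset\R^d$, define
$$
S_n(a,E,K)=\sum_{Z\in\ZZ^n:\ E\subset C_a(Z)}N\bigl(L_Z(K\cap C_a(Z))\bigr).
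$$
Let $s_j^R(n)$ be the supremum of $S_n(a,E,K)$ over all triples with
\begin{equation}\label{adm}
\dim E=j,\qquad\diam K\le1,\qquad\dist(K,E)\ge R,
\end{equation}
and write $s_j=s_j^0$. These numbers are finite by (\ref{box}). Taking
$K=\{0\}$ shows that $s_j(n)\ge1$ and $s_0(n)\ge\mult(\ZZ^n)$.

\begin{prop}\label{prop}
$\displaystyle\lim_{n\to\infty}\frac1n\log s_0(n)\le\log D$, where
$D=\max_{Z\in\ZZ}|\det L_Z|$.
\end{prop}

\begin{proof}
\emph{Step 1: $s_j^R(m+n)\le s_j^R(m)\,s_j^R(n)$.}

Let $(a,E,K)$ satisfy (\ref{adm}). A cell $W\in\ZZ^{m+n}$ with
$E\subset C_a(W)$ is uniquely of the form $Z\cap f_Z^{-1}Z'$ with $Z\in\ZZ^m$
and $Z'\in\ZZ^n$. Putting $a'=f_Z(a)$, we have
$$
E\subset C_a(W)\subset C_a(Z),\qquad L_ZE\subset L_ZC_a(W)\subset C_{a'}(Z').
$$
Fix $Z$, and split $L_Z(K\cap C_a(Z))$ into the least possible number of
subsets $K_i$ of diameter at most $1$. Then
$$
L_W(K\cap C_a(W))\subset\bigcup_iL_{Z'}(K_i\cap C_{a'}(Z')).
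$$
Since $L_Z$ shortens no vector, each triple $(a',L_ZE,K_i)$ satisfies
(\ref{adm}). So the cells $W\subset Z$ contribute at most
$N\bigl(L_Z(K\cap C_a(Z))\bigr)\,s_j^R(n)$ to $S_{m+n}(a,E,K)$. Now sum over $Z$.

\medskip\noindent
\emph{Step 2: for $j<d$ and $R>0$ there is $c_R$ such that
$s_j(n)\le c_R\,s_j^R(n)$ for all $n$.}

Let $\dim E=j$ and $\diam K\le1$. We may assume $\dist(K,E)<R$, so that all of
$K$ is within $R+1$ of $E$. Put
$$
K^*=\{x:\dist(x,K)\le2R+1,\ \dist(x,E)\ge R\}.
$$
This set has diameter at most $4R+3$. It therefore splits into at most $c_R$
subsets of diameter at most $1$, where $c_R\ge1$ depends only on $R$ and $d$.

A tangent cone $C=C_a(Z)$ containing $E$ satisfies $C+E=C\ne E$. So it contains
a vector $u\perp E$ of length $2R+1$, and
$$
(K\cap C)+u\subset K^*\cap C.
$$
The vector $u$ depends on $Z$, but $K^*$ does not. As $N$ is translation
invariant, $S_n(a,E,K)\le S_n(a,E,K^*)\le c_R\,s_j^R(n)$.

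\medskip\noindent
\emph{Step 3: for $j<d$ and $T\ge1$ there is $R>0$ such that
$s_j^R(T)\le s_{j+1}(T)$.}

Consider a non-empty family of tangent cones of cells of level $T$ whose
intersection is a linear subspace $F$. The function $\max_C\dist(x,C)$, with
$C$ running over the family, is continuous, positively homogeneous, invariant
under translations by $F$, and positive outside $F$. By compactness of the unit
sphere of $F^\perp$,
\begin{equation}\label{delta}
\max_C\dist(x,C)\ge\delta\dist(x,F)\quad\text{for all }x.
\end{equation}
There are finitely many families, so one $\delta>0$ serves for all of them.
Take $R>1/\delta$.

Let $(a,E,K)$ satisfy (\ref{adm}) with $S_T(a,E,K)>0$, and consider the cells
$Z$ that give non-zero terms. Their cones $C_a(Z)$ contain $E$ and meet $K$, so
any $x\in K$ is within distance $1$ of each of them. By (\ref{delta}) their
intersection cannot equal $E$. Hence they have a common vector $v\notin E$.

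Choose $\e>0$ with $a+2\e v\in\bar Z$ for all these cells, and put $b=a+\e v$.
Then $\pm v\in C_b(Z)$, and the identity $y-a=(y-b)+\e v$ for $y\in\bar Z$
shows that $C_a(Z)\subset C_b(Z)$. In particular $E+\R v\subset C_b(Z)$. Thus
$$
S_T(a,E,K)\le S_T(b,E+\R v,K)\le s_{j+1}(T).
$$

\medskip\noindent
\emph{Conclusion.} By Step 1 with $R=0$, the limits
$\gamma_j=\lim\frac1n\log s_j(n)$ exist. Given $j<d$ and $T$, take $R$ from
Step 3. Steps 2, 1 and 3 give
$$
s_j(mT)\le c_R\,s_j^R(mT)\le c_R\,s_j^R(T)^m\le c_R\,s_{j+1}(T)^m.
$$
Letting $m\to\infty$ and then $T\to\infty$, we get $\gamma_j\le\gamma_{j+1}$.
For $E=\R^d$ the sum $S_n$ has at most one term, since $a$ lies in at most one
cell. All singular values of $L_Z$ are at least $1$, so (\ref{box}) gives
$s_d(n)\le cD^n$. Hence $\gamma_0\le\dots\le\gamma_d\le\log D$.
\end{proof}

For an invertible $A$ put
$$
J(A)=|\det A|\,\|A^{-1}\|^d=\sigma_1\cdots\sigma_{d-1}/\sigma_d^{d-1}.
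$$
Fix $q\ge1$ and apply the proposition to $(X,\ZZ^q,f^q)$ with
$L_Z=\|A_Z^{-1}\|A_Z$ for $Z\in\ZZ^q$. Since
$\mult(\ZZ^{n+1})\le|\ZZ|\mult(\ZZ^n)$, the rate $\hm(f)$ can be computed along
multiples of $q$. We obtain
\begin{equation}\label{J}
\hm(f)\le\frac1q\log\max_{Z\in\ZZ^q}J(A_Z).
\end{equation}
Finally, let $v$ be a unit vector with $|Av|=\sigma_d$. Then $A$ maps $v^\perp$
onto $(Av)^\perp$, so $d_vA^{(s)}=\sigma_d^{-1}A|_{v^\perp}$ and
\begin{equation}\label{jac}
J(A)=\|\Lambda^{d-1}d_vA^{(s)}\|.
\end{equation}
Letting $q\to\infty$ in (\ref{J}) gives $\hm(f)\le\rho_{d-1}(f)$. \qed

\subsection{Proof of Theorem \ref{th3}}

Fix $q$ and form $s_0(n)$ for $(X,\ZZ^q,f^q)$, this time with
$L_Z=\max\{1,\|A_Z^{-1}\|\}A_Z$ for $Z\in\ZZ^q$. Then
$$
D=\max_{Z\in\ZZ^q}\max\{|\det A_Z|,J(A_Z)\}.
$$
Let $T=qn$, take $r$, $K$ and $a$ as in (\ref{leb}), and put $K'=(K-a)/r$. For
a cell $Z\in\ZZ^T$ meeting $K$ we have $((K\cap Z)-a)/r\subset K'\cap C_a(Z)$,
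and $A_Z=\theta L_Z$ with $0<\theta\le1$. Therefore
$$
\sum_{Z\in\ZZ^T}N_r(f_Z(K\cap Z))\le S_n(a,\{0\},K')\le s_0(n).
$$
Lemma \ref{lem1} gives $\h(f)\le\frac1{qn}\log s_0(n)$ for every $n$, so
$\h(f)\le\frac1q\log D$ by Proposition \ref{prop}. Let $q\to\infty$, using
$|\det A|=\|\Lambda^dA\|$ and (\ref{jac}). \qed

\section{Proof of the corollaries}

Corollary \ref{cor1} follows from (\ref{J}), because
$J(A)\le(\|A\|\,\|A^{-1}\|)^{d-1}$.

In Corollary \ref{cor2} we have $\hm(f)=0$: in the conformal case by (\ref{J})
with $J=1$, and in the other case by Corollary \ref{cor1}. Theorem \ref{th1}
then gives $\h(f)\le\lambda^+(f)$. A non-expanding conformal linear map has norm
at most $1$, so in the last case $\lambda^+(f)=0$.

\section{Example}

The following extension of \cite[Example 1]{KR1} gives equality in
$\hm\le\rho_{d-1}$ and in Corollary \ref{cor1} for every $d\ge2$. Let
$$
X=\{(y,t)\in\R^{d-1}\times\R:\ 0\le y_i\le t\le1\}.
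$$
For $e\in\{0,1\}^{d-1}$ define $f(y,t)=(y-te/2,\,t/2)$ on the polytope
$\{0<t<1,\ e_i<2y_i/t<e_i+1\}$. This map doubles each ratio $y_i/t$ modulo $1$.
The cells of level $n$ are
$$
\{0<t<1,\ k_i<2^ny_i/t<k_i+1\},\qquad k\in\{0,\dots,2^n-1\}^{d-1}.
$$
All of them have the origin in their closure, so $\hm(f)=(d-1)\log2$.

On such a cell, $f^n$ is the shear $(y,t)\mapsto(y-2^{-n}tk,\,t)$ followed by
$\operatorname{diag}(1,\dots,1,2^{-n})$. The shears and their inverses are
uniformly bounded. Hence $\lambda_{\max}=0$, $\lambda_{\min}=-\log2$ and
$\rho_i=i\log2$. Thus $\hm=\rho_{d-1}=(d-1)(\lambda_{\max}-\lambda_{\min})$,
while $\sum_i\rho_i=\frac{d(d-1)}2\log2$.

\end{document}
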